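\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\def\beginProof{\par{\bf Proof: }}
\def\endProof{\ {\bf Q.E.D.}\par}
\def\BZ{{\bf Z}}
\def\BR{{\bf R}}
\def\BC{{\bf C}}
\def\bz{\boldsymbol{\zeta}}
\def\bzs{\boldsymbol{\zeta}'}
\def\bzo{\overline{\boldsymbol{\zeta}}}
\def\odd{{\rm odd}}
\def\al{\alpha}
\def\eps{\varepsilon}
\def\Td{{\rm Td}}
\def\ch{{\rm ch}}
\def\Ind{{\rm Ind}}
\def\Str{{\rm Str}\,}
\def\tr{{\rm tr}\,}
\def\rk{{\rm rk}\,}
\def\gr{{\rm gr}\,}
\def\cha{{\rm char}\,}
\def\acha{\widehat{\rm char}\,}
\def\adeg{\widehat{\rm deg}\,}
\def\covol{{\rm covol}\,}
\def\mtr#1{\overline{#1}}
\def\fm{{\mathfrak m}}
\def\cC{{\cal C}}
\def\cH{{\cal H}}
\def\cB{{\cal B}}

\begin{document}
\title{Arithmetic characters, analytic torsion and heights\\ of all generalized flag varieties}
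\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the arithmetic character of the cohomology of equivariant Hermitian
bundles on any flag variety $G/P$ over Spec {\bf Z}. This removes both the
restriction on the type of $G$ and the undetermined constant from the main theorem
of Kaiser and K\"ohler. We then compute the equivariant Ray-Singer torsion for every
invariant K\"ahler metric and every element of the compact group, the identity
included. The proof yields a closed formula for the arithmetic characteristic numbers
of completely reducible bundles. Finally, we prove the conjecture of Kaiser and
K\"ohler on the denominators of heights of flag varieties.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

The Weyl character formula gives the ranks of the weight spaces in the cohomology of
the line bundle of weight $\lambda$ on a flag variety $G/P$. When $G$ is a Chevalley
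scheme over Spec {\bf Z}, these weight spaces $H^q_\mu$ are finitely generated abelian
groups with an $L^2$-metric. One can then ask for a finer invariant, the arithmetic
character
$$
\hat\chi=\sum_q(-1)^q\sum_\mu e^\mu
\log\frac{\#H^q_{\mu,\rm tor}}{\covol H^q_{\mu,\rm free}}\,.
$$
Kaiser and K\"ohler \cite[Th.~7.1]{KK} computed it with the fixed point formula of
K\"ohler and Roessler \cite{KR1} and deduced the Jantzen sum formula \cite[II.8]{Jan}.
Their analytic input is the equivariant Ray-Singer torsion $T_t$ of $M=(G/P)(\BC)$ for
regular elements $t$ of the compact form $G_c$, which they reach through a tower of
fibrations with Hermitian symmetric fibres. This method excludes the types $G_2$,
$F_4$ and $E_8$. It loses a multiple $C\chi_{\rho+\lambda}$ of the Weyl character, and
$C$ is recovered only if $\lambda$ is dominant or $M$ is Hermitian symmetric. It also
leaves out the singular elements $t$, and with them the ordinary torsion $T_1$.

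In this article we remove these three restrictions. Let $\Psi$ be the set of weights of
the tangent space of $M$, and let $x_\al$ be the squared length of the integral tangent
vector of weight $\al$. Set $\nu=\rho+\lambda$ and $n_\al=\langle\al^\vee,\nu\rangle$,
and divide $\Psi$ into $\Psi^+=\{n_\al\geq0\}$ and $\Psi^-=\{n_\al<0\}$. We show that
for a line bundle with its normalized metric, $\hat\chi$ equals
\begin{equation}\label{J}
J_\nu:=-\frac12\sum_{\al\in\Psi^+}\sum_{k=1}^{n_\al}\chi_{\nu-k\al}\log k
+\frac12\sum_{\al\in\Psi^-}\sum_{k=1}^{-n_\al}\chi_{\nu+k\al}\log k
-\frac12\chi_\nu\sum_{\al\in\Psi^+}\log x_\al
\end{equation}
for every $G$, $P$ and $\lambda$ and every invariant Hermitian metric on $M$
(Theorem \ref{char}, which also covers bundles of higher rank).

We then compute $T_t$ for all $t\in G_c$, all invariant K\"ahler metrics and all
irreducible equivariant bundles (Theorem \ref{main}). Any other equivariant bundle is
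reduced to these by a finite computation (Proposition \ref{allbundles}). One might
expect the formula for Hermitian symmetric spaces \cite{K1}, \cite[Th.~5.2]{KK} to
remain true unchanged. It does for regular $t$, but not in general. For $SL_3/B$ and
$t=1$ one has to add
$$
\frac{x_2n_1^2+x_1n_2^2}{24(x_1+x_2)}-\frac{x_1x_2}{360(x_1+x_2)^2}-\frac1{60}\,,
$$
where the indices refer to the simple roots.

In the last section we prove the conjecture stated after \cite[Cor.~8.2]{KK}: with $c$
the Coxeter number, the height of $G/P$ lies in $\sum_{l=1}^{c-1}\frac1{2l}\BZ$
(Theorem \ref{denom}). The bound obtained in \cite{KK} is $2c-2$ in place of $c-1$. Our
bound is sharp, and it holds for all intersection numbers of normalized equivariant
line bundles.

The torsion of Hermitian symmetric spaces is due to K\"ohler \cite{K1}. To our
knowledge the other flag manifolds have not been treated for singular $t$. The recent
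asymptotic expansions in \cite[Th.~1.2, 1.3]{K3} require either isolated fixed points or
a symmetric space, and in the first case they contain an unknown constant for $G_2$,
$F_4$ and $E_8$. As remarked in \cite[\S7]{KK}, Jantzen's formula gives the torsion for
regular $t$ in all types up to a multiple of $\chi_\nu$. Thus for line bundles and
K\"ahler metrics, the new points in Theorem \ref{char} are the value of this multiple
and a proof that does not use Jantzen's formula. Arithmetic Chern numbers were computed
by algorithms of Maillot \cite{M} for Grassmannians and of Tamvakis \cite{T1},
\cite{T2}, \cite{T3} for flag varieties of classical groups. The closed formula in
\cite[Th.~8.1]{KK} concerns line bundles.

Our starting point is the normal metric. It is usually not K\"ahler, but Kostant's
theorem \cite{Ko} gives its spectrum, so the calculation of \cite{K1} applies. The heat
equation argument of Ray and Singer then carries us to any other invariant metric when
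$t$ is regular. For $t=1$ the same argument gives only an estimate. This estimate
suffices to find the arithmetic characteristic numbers, in the way that \cite[\S8]{KK}
finds heights from high powers of a line bundle. We insert these numbers, for the
centralizer of $t$, into the fixed point formula. One term of the result is a
Bott-Chern integral. We give it as a coefficient in an explicit finite determinant,
and we do not reduce it to a sum over roots.

Section \ref{heights} can be read directly after Section \ref{flags}.

\section{Flag varieties and their fixed point schemes}\label{flags}

In this section we set up the notation and describe the fixed points of an arbitrary
element of the compact torus.

Let $G$ be a split reductive group scheme over $\BZ$ with split maximal torus $T$,
roots $\Sigma=\Sigma^+\cup\Sigma^-$ and Weyl group $W_G$. Let $\rho$ be half the sum of
the positive roots. We regard $\mu\in X^*(T)$ as a linear form on ${\mathfrak t}_\BC$
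and write $e^\mu$ for the character. As in \cite[\S2]{KK} we choose Chevalley generators
$X_\al$ with $[X_\al,X_{-\al}]=\al^\vee$. The compact form $G_c$ is the one whose Lie
algebra contains all $zX_\al-\bar zX_{-\al}$, and $T_c:=G_c\cap T(\BC)$. Each element of
$W_G$ has a representative in $G(\BZ)\cap G_c$ \cite[Lemma 2.6]{KK}.

Let $B$ be the Borel subgroup with roots $\Sigma^-$ and let $P\supseteq B$ be parabolic.
Set $X=G/P$ and $M=X(\BC)=G_c/K$, with base point $o$. Let $\Sigma_K$ and $W_K$ be the
roots and the Weyl group of $K$. Then $\fm:={\mathfrak g}/{\mathfrak p}$ has the basis
$X_\al$, $\al\in\Psi:=\Sigma^+\setminus\Sigma_K$, and $n:=\dim M=\#\Psi$.

Let $\theta^\al$ be the dual basis. An invariant Hermitian metric on $M$ has a
fundamental form $\omega=i\sum x_\al\theta^\al\wedge\bar\theta^\al$, where
$x_\al=\|X_\al\|^2$ is $W_K$-invariant. We denote the metric by $x$. The K\"ahler metrics
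are given by $x_\al=\langle\al^\vee,\xi\rangle>0$ with $\xi\in X^*(P)\otimes\BR$; this
number is written $\al^\vee(X_0)$ in \cite{KK}. Extend the scalar product given by the
Killing form $W_G$-invariantly to $X^*(T)\otimes\BR$. The {\bf normal metric} is
$x^0_\al=2/\|\al\|^2$.

A $P$-module $A$ induces an equivariant bundle $E_A$ with fibre $A$ at $o$. A
{\bf Hermitian $P$-lattice} $\mtr A$ is a $P$-module, free of finite rank over $\BZ$, with
a metric on $A_\BC$ which is invariant under $K$ and under complex conjugation. It is of
{\bf Levi type} if the unipotent radical of $P$ acts trivially. For a finitely generated
abelian group $H$ with a metric set
$\adeg\mtr H=\log\#H_{\rm tor}-\log\covol H_{\rm free}$. For a $T$-module of this kind set
$$
\cha H=\sum_\mu\rk H_\mu\,e^\mu,\qquad \acha\mtr H=\sum_\mu\adeg\mtr H_\mu\,e^\mu .
$$
For Hermitian $P$-lattices both sums are $W_K$-invariant.

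For $\nu\in\rho+X^*(T)$ put
$$
\chi_\nu=\frac{\sum_{w\in W_G}(-1)^{l(w)}e^{w\nu}}{\sum_{w\in W_G}(-1)^{l(w)}e^{w\rho}},
\qquad
d(\nu)=\chi_\nu(1)=\prod_{\beta\in\Sigma^+}
\frac{\langle\beta^\vee,\nu\rangle}{\langle\beta^\vee,\rho\rangle},
$$
and define $n_\al$, $\Psi^\pm$ and $J_\nu$ as in (\ref{J}). Let $\Ind$ be the linear map
$e^\mu\mapsto\chi_{\rho+\mu}$. By \cite{Bott}, $\Ind(\cha A)$ is the character of
$\sum(-1)^qH^q(M,E_A)$.

{\it Throughout, $V$ is an irreducible unitary representation of $K$ of highest weight
$\lambda$. We set $\nu=\rho+\lambda$ and $\mtr E=\mtr E_V$.} The space $V$ contains a
Hermitian $P$-lattice of Levi type, for instance a Weyl module of the Levi subgroup.
Call a function $\phi$ on $\rho+X^*(T)$ {\bf alternating} if
$\phi\circ w=(-1)^{l(w)}\phi$ for all $w\in W_K$. An example is $\nu\mapsto J_\nu$. Since
$W_K$ fixes $\rho-\rho_K$, the character formula for $K$ gives
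\begin{equation}\label{alt}
\sum_\mu\dim V_\mu\cdot\phi(\rho+\mu)=\phi(\nu)\qquad\mbox{for alternating }\phi .
\end{equation}

A $W_K$-invariant power series $F$ on ${\mathfrak t}_\BC$ defines a cohomology class on
$M$, in such a way that $\cha A$ defines $\ch(E_A)$. Its integral is determined by the
classical formulae
\begin{equation}\label{int}
\int_{G/B}e^\mu=d(\mu),\qquad \int_MF=\int_{G/B}\eta F,\qquad
\eta:=\frac1{\#W_K}\prod_{\beta\in\Sigma_K^+}\beta .
\end{equation}
We write $F^{[j]}$ for the part of degree $j$. The following operator of degree $-1$
will occur several times:
\begin{equation}\label{D}
(D_\al F)(Y):=-\int_0^1(\partial_{\al^\vee}F)(Y-u\al(Y)\al^\vee)\log u\,du
=\sum_{l\geq1}\frac{(-\al(Y))^{l-1}}{l\cdot l!}(\partial_{\al^\vee}^lF)(Y).
\end{equation}

For $g\in T_c$ set $\Sigma_g=\{\al\in\Sigma\,|\,e^\al(g)=1\}$ and
$\Psi_g=\Psi\cap\Sigma_g$, and let $W_g$ be the Weyl group of $\Sigma_g$. The element $g$
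is {\bf regular} if $\Sigma_g=\emptyset$. As $\Sigma_g$ is closed and symmetric, it is the
root system of a reductive subgroup scheme $G_g\supseteq T$
\cite[XXII, 5.4.7, 5.10.1]{SGA3}. Let $X_g=G_g/(G_g\cap P)$ be the corresponding flag
variety, and set $M_g=X_g(\BC)$. For $t\in T_c$ let $\cC(t)$ be the family of elements
$g=w^{-1}tw$, where $w$ runs through representatives of $W_t\backslash W_G/W_K$.

\begin{lemma}\label{fix}
The components of $M^t$ are the translates $wM_g$, $g\in\cC(t)$. If $t$ has finite order
$N$ and $\mu_N\subseteq T$ is the subgroup scheme it defines, then the components of
$X^{\mu_N}$ are the translates $wX_g$.
\end{lemma}
\beginProof
The scheme $X^{\mu_N}$ is projective and smooth over $\BZ$, and its tangent bundle is
the invariant part of $TX$ \cite[A.8.10]{CGP}. Since $\mu_N$ is central in $G_t$, the orbit
map gives a proper monomorphism $X_t\to X^{\mu_N}$, hence a closed immersion. Both sides
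have relative dimension $\#\Psi_t$ at $o$, so $X_t$ is the component through $o$. By
conjugation, $wX_g$ is the component through $wo$, and its $T$-fixed points are
$W_two$. Every component contains a $T$-fixed complex point, which proves the second
claim. The same argument over $\BC$ proves the first.
\endProof

Translation by a representative of $w$ in $G(\BZ)\cap G_c$ preserves all our lattices and
metrics. So we may always replace $(wX_g,t)$ by $(X_g,g)$. Define power series in
$Y\in{\mathfrak t}_\BC$ by
$$
\Td_g(Y)=\frac{\prod_{\al\in\Psi_g}\al(Y)}{\prod_{\al\in\Psi}(1-e^{-\al}(ge^Y))},
\qquad F_g(Y)=\Td_g(Y)\cdot(\cha V)(ge^Y).
$$
The holomorphic Lefschetz theorem \cite{AS} states that for a $W_K$-invariant
$\varphi\in\BC[X^*(T)]$
\begin{equation}\label{Lef}
\Ind(\varphi)(t)=\sum_{g\in\cC(t)}\int_{M_g}\Td_g(Y)\varphi(ge^Y).
\end{equation}
Together with (\ref{alt}) this gives, for a $W_K$-invariant family of numbers $c_\al$ and
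$k\in\BZ$,
\begin{equation}\label{Lef2}
\sum_{\al\in\Psi}c_\al\chi_{\nu+k\al}(t)
=\sum_{g\in\cC(t)}\int_{M_g}F_g(Y)\sum_{\al\in\Psi}c_\al e^{k\al}(ge^Y).
\end{equation}

\section{Equivariant torsion and the fixed point formula}

This section collects the two general tools that we use. We keep the normalizations of
\cite[\S3]{KK}. The $L^2$-metric on ${\mathfrak A}^{0,\bullet}(M,E_A)$ is formed with
$|\bar\theta^\al|^2=1/x_\al$ and the volume form $\omega^n/((2\pi)^nn!)$. Let
$\square=(\bar\partial+\bar\partial^*)^2$, let $\Pi$ be the orthogonal projection onto its
kernel, and let $\cal N$ be the form degree. The torsion is
$$
T_t(M,\mtr E_A)=Z_t'(0),\qquad Z_t(s)=-\Str\big(t\,{\cal N}\,\square^{-s}(1-\Pi)\big),
$$
where $\Str$ is the supertrace. It is a class function on $G_c$, so we take $t\in T_c$. For a
Hermitian $P$-lattice we give the cohomology the $L^2$-metric of harmonic forms and set
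$$
\hat\chi(\mtr A)=\sum_q(-1)^q\,\acha\mtr{H^q(X,E_A)} .
$$
The first tool is the variation formula of \cite{RS} and \cite[III]{BGS}. We recall its
proof to make clear that no K\"ahler condition is involved.

\begin{lemma}\label{var}
Let the invariant metrics on $M$ and $E_A$ depend smoothly on a parameter $u$. Define the
bundle endomorphism $Q$ by $\frac d{du}(a,b)_{L^2}=(Qa,b)_{L^2}$, and let $a_0(t)$ be the
constant term in the asymptotic expansion of $\Str(tQe^{-\tau\square})$ for $\tau\to0$. Then
$$
\frac d{du}T_t(M,\mtr E_A)=a_0(t)-\Str(tQ\Pi),\qquad
\frac d{du}\,2\hat\chi(\mtr A)(t)=-\Str(tQ\Pi).
$$
\end{lemma}
\beginProof
We have $\frac d{du}\bar\partial^*=[\bar\partial^*,Q]$ and
$[{\cal N},\bar\partial]=\bar\partial$. As supertraces vanish on supercommutators,
$$
\frac d{du}\Str(t{\cal N}e^{-\tau\square})
=-\tau\,\Str(t\bar\partial[\bar\partial^*,Q]e^{-\tau\square})
=\tau\frac d{d\tau}\Str(tQe^{-\tau\square}).
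$$
Hence $\frac d{du}Z_t(s)=\frac s{\Gamma(s)}\int_0^\infty\tau^{s-1}
\Str(tQ(e^{-\tau\square}-\Pi))\,d\tau$, which gives the first formula. The harmonic
representative $a$ of a fixed class varies by exact forms, and these are orthogonal to
$a$. So the squared norm of the class has derivative $(Qa,a)$, which gives the second.
\endProof

An {\bf exponential polynomial} is a linear combination $f$ of functions
$k\mapsto k^lz^k$ on $\BZ$ with $l\geq0$ and $|z|=1$. Its polynomial part $f_0$ consists of
the terms with $z=1$. Following \cite{K1}, let $\bz f$ and $\bzs f$ be the value and the
derivative at $s=0$ of the continuation of $\sum_{k\geq1}f(k)k^{-s}$. Define a linear
operator by $\bzo(k^lz^k)=\bz(k^lz^k)\sum_{j=1}^l\frac1j$, and set
$f^\odd(k)=\frac12(f(k)-f(-k))$. These operators always act on the variable $k$. Termwise
in $y$ one has the classical expansions
\begin{equation}\label{bern}
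\bz(z^{-k}e^{-ky})=\frac1{ze^y-1}\quad(z\neq1),\qquad
\bz(e^{-ky})=\frac1{e^y-1}-\frac1y .
\end{equation}
They imply $\bz(f(k)+f(-k))=-f(0)$.

Let $y$ be a Chern root of the eigenbundle on which $g$ acts by $z$. The additive classes
$\ch_g$ and $R_g$ belong to the series $ze^y$ and $(2\bzs+\bzo)(z^ke^{ky})^\odd$. The
multiplicative class $\Td_g$ belongs to $y/(1-e^{-y})$ for $z=1$ and to
$1/(1-z^{-1}e^{-y})$ otherwise. A hat denotes the corresponding arithmetic class
\cite{GS1}. By (\ref{Lef2}),
\begin{equation}\label{R}
\int_{M^t}\Td_t(TM)R_t(TM)\ch_t(E)=\sum_{\al\in\Psi}(2\bzs+\bzo)\chi^\odd_{\nu+k\al}(t).
\end{equation}
The second tool is \cite[Th.~7.14]{KR1}, which for $t=1$ is the arithmetic Riemann-Roch
theorem \cite{GS2}. By Lemma \ref{fix} it reads as follows.

\begin{theor}[K\"ohler, Roessler]\label{KR}
Let $x$ be K\"ahler, let $t\in T_c$ have finite order and let $\mtr A$ be a Hermitian
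$P$-lattice. Then
$$
2\hat\chi(\mtr A)(t)=T_t(M,\mtr E_A)-\int_{M^t}\Td_t(TM)R_t(TM)\ch_t(E_A)
+\sum_{g\in\cC(t)}2\,\adeg\big(\widehat\Td_g(\mtr{TX})\,\widehat\ch_g(\mtr E_A)\big)_{|X_g}.
$$
\end{theor}

\section{The torsion for regular elements}

In this section we work over $\BC$. Set
\begin{equation}\label{S}
S_t(\nu,x):=2J_\nu(t)+\sum_{\al\in\Psi}
\Big(2\bzs\chi^\odd_{\nu+k\al}(t)-\bz\chi_{\nu-k\al}(t)\cdot\log x_\al\Big).
\end{equation}

\begin{theor}\label{regular}
For regular $t$ and any invariant Hermitian metric $x$ we have
$T_t(M,\mtr E)=S_t(\nu,x)$.
\end{theor}

We first treat the normal metric, for all $t$. This part follows \cite{K1} and
\cite[Prop.~5.1, Th.~5.2]{KK}; we include the details because $M$ need not be symmetric.

For strictly dominant $\kappa\in\rho+X^*(T)$ let $U_\kappa$ be the representation with
character $\chi_\kappa$. The $U_\kappa$-isotypic part of the Dolbeault complex is
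$U_\kappa\otimes C_\kappa^\bullet(V)$, where
$$
C^q_\kappa(V)=(\Lambda^q\mtr{\fm}^{\,*}_\BC\otimes U_\kappa^*\otimes V)^K .
$$
The differential is that of the Lie algebra cohomology of the nilradical of $\mathfrak p$
\cite{Bott}. For the normal metric, Kostant's formula \cite[Th.~5.7]{Ko} says that
\begin{equation}\label{Kostant}
\square=\tfrac12(\|\kappa\|^2-\|\nu\|^2)\qquad\mbox{on }C^\bullet_\kappa(V).
\end{equation}
So $\bar\partial$ vanishes on $C^\bullet_\kappa(V)$ if $\|\kappa\|=\|\nu\|$, and the other
complexes are acyclic. Isotypic parts are mutually orthogonal for every invariant metric.
Hence for every such metric, $\Pi$ is the projection onto the parts with
$\|\kappa\|=\|\nu\|$.

\begin{lemma}\label{mult}
Suppose that $X_\al\mapsto c_\al X_\al$ commutes with $K$. Let $Q$ multiply
$\bigwedge_{\al\in I}\bar\theta^\al$ by $\sum_{\al\in\Psi\setminus I}c_\al$. Then, as formal
sums of irreducible characters,
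$$
\sum_\kappa\Str(Q\,|\,C^\bullet_\kappa(V))\,\chi_\kappa
=\sum_{\al\in\Psi}c_\al\sum_{k\geq0}\chi_{\nu+k\al}.
$$
In particular $\Str(tQ\Pi)=\chi_\nu(t)\sum_{\al\in\Psi^+}c_\al$.
\end{lemma}
\beginProof
The form $\bar\theta^\al$ has weight $\al$. Thus the coefficient of $\chi_\kappa$ on the left
is the scalar product over $K$ of $\chi_\kappa$ with $\cha V$ times
$$
\sum_{\al\in\Psi}c_\al\prod_{\beta\in\Psi\setminus\{\al\}}(1-e^\beta)
=\prod_{\beta\in\Psi}(1-e^\beta)\sum_{k=0}^{m-1}\sum_{\al\in\Psi}c_\al e^{k\al}
+\sum_{\al\in\Psi}c_\al e^{m\al}\prod_{\beta\in\Psi\setminus\{\al\}}(1-e^\beta).
$$
The weights of the last sum go to infinity with $m$. By Weyl's integration formula, this
sum does not contribute for fixed $\kappa$ and large $m$. For a $W_K$-invariant $\varphi$,
the scalar product of $\chi_\kappa$ with $\varphi\prod_\Psi(1-e^\beta)$ is the coefficient
of $\chi_\kappa$ in $\Ind(\varphi)$. Indeed, if $\varphi$ is a character, both numbers are
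the Euler characteristic of the corresponding complex $C^\bullet_\kappa$. Now (\ref{alt})
gives the first claim. Next,
\begin{equation}\label{eigen}
\tfrac12(\|\nu+k\al\|^2-\|\nu\|^2)=k(k+n_\al)/x_\al^0 .
\end{equation}
So the harmonic part consists of the terms $k=0$ and, for $\al\in\Psi^-$, $k=-n_\al$. As
$\chi_{\nu-n_\al\al}=-\chi_\nu$, the second claim follows.
\endProof

\begin{lemma}\label{zeta}
Let $a\in\BZ$ and let $f$ be an exponential polynomial with $f(-a-k)=-f(k)$. Set
$Z(s)=\sum_{k>\max\{0,-a\}}f(k)(k(k+a))^{-s}$. Then $Z(0)=-\bz f(-k)-f(0)$ for $a\geq0$,
$Z(0)=-\bz f(-k)$ for $a<0$, and
$$
Z'(0)=2\bzs f^\odd-\sum_{k=1}^af(-k)\log k+\sum_{k=1}^{-a}f(k)\log k
+a\int_0^1f_0(-au)\log u\,du .
$$
Sums with a nonpositive upper limit are empty.
\end{lemma}
\beginProof
Let $Z_1(s)=\frac12\sum f(k)(k^{-2s}+(k+a)^{-2s})$, with the same range of summation. From
$f(k-a)=-f(-k)$ we get
$$
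Z_1(s)=\sum_{k\geq1}f^\odd(k)k^{-2s}+\frac12\sum_{k=1}^af(-k)k^{-2s}
-\frac12\sum_{k=1}^{-a}f(k)k^{-2s}.
$$
The sum of $f$ over the integers from $0$ to $-a$ vanishes, and
$\bz f^\odd=-\bz f(-k)-\frac12f(0)$. So $Z_1(0)$ has the value claimed for $Z(0)$, and
$Z_1'(0)$ gives the first three terms of $Z'(0)$. The remainder is
$$
Z_1(s)-Z(s)=\frac12\sum f(k)k^{-2s}\big(1-(1+a/k)^{-s}\big)^2 .
$$
For large $k$ the square is $s^2$ times a power series in $1/k$. This series has
coefficients polynomial in $s$, and it equals $\log^2(1+a/k)$ at $s=0$. Among the sums
$\sum_k z^kk^{l-2s}$ with $l\in\BZ$, only $\zeta(1+2s)$ has a pole at $0$. Hence
$Z_1(s)-Z(s)=rs/4+O(s^2)$, where $r$ is the coefficient of $k^{-1}$ in
$f_0(k)\log^2(1+a/k)$. A monomial $k^l$ contributes
$$
\frac{2(-a)^{l+1}}{l+1}\sum_{j=1}^l\frac1j=-2a\int_0^1(-au)^l\log\frac u{1-u}\,du
$$
to $r$. Since $f_0$ has the same symmetry as $f$, we obtain
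$r=-4a\int_0^1f_0(-au)\log u\,du$.
\endProof

\begin{prop}\label{normal}
Let $t\in T_c$ be arbitrary and let $f_{\al,0}$ be the polynomial part of
$k\mapsto\chi_{\nu+k\al}(t)$. For the normal metric,
$$
T_t(M,\mtr E)=S_t(\nu,x^0)+\sum_{\al\in\Psi}n_\al\int_0^1f_{\al,0}(-n_\al u)\log u\,du .
$$
The last sum vanishes for regular $t$. For $t=1$ it equals
$-\sum_{\al\in\Psi}\int_{G/B}D_\al e^\nu$.
\end{prop}
\beginProof
Take $c_\al=1$ in Lemma \ref{mult}, so that $Q=n-{\cal N}$. By (\ref{Kostant}) and
(\ref{eigen}),
$$
Z_t(s)=\sum_{\al\in\Psi}(x^0_\al)^s\sum_{k>\max\{0,-n_\al\}}
\frac{\chi_{\nu+k\al}(t)}{(k(k+n_\al))^s}.
$$
The numerator is an exponential polynomial by (\ref{Lef}) for $G/B$. The reflection in
$\al$ maps $\nu+k\al$ to $\nu-(n_\al+k)\al$. So Lemma \ref{zeta} applies with $a=n_\al$ and
gives the formula. For regular $t$ the Weyl character formula shows that $f_{\al,0}=0$. For
$t=1$ we have $f_{\al,0}(k)=d(\nu+k\al)$, and we use (\ref{int}) and (\ref{D}).
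\endProof

{\bf Proof of Theorem \ref{regular}: }
Join $x^0$ to $x$ by the invariant metrics $x^0_\al e^{uc_\al}$, where
$c_\al=\log(x_\al/x_\al^0)$ and $0\leq u\leq1$. The operator $Q$ of Lemma \ref{var} is then
the one of Lemma \ref{mult}. As the fixed points are isolated, only the leading term of the
heat kernel contributes to $a_0(t)$. A fixed point $p$ gives the supertrace of $tQ$ on the
fibre, divided by $|\det_\BC(1-t\,|\,T_pM)|^2$ \cite[\S6.2]{BGV}. By (\ref{Lef2}) and
(\ref{bern}),
$$
a_0(t)=\sum_{g\in\cC(t)}F_g(0)\sum_{\al\in\Psi}\frac{c_\al}{1-e^\al(g)}
=-\sum_{\al\in\Psi}c_\al\,\bz\chi_{\nu-k\al}(t).
$$
Lemmas \ref{var} and \ref{mult} now show that $T_t$ and $S_t$ have the same derivative
in $u$. They agree at $u=0$ by Proposition \ref{normal}.
\endProof

\section{The arithmetic character}

\begin{theor}\label{char}
Let $G$ be any split reductive group over $\BZ$, let $x$ be any invariant Hermitian metric
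on $M$, and let $\mtr A$ be a Hermitian $P$-lattice of Levi type. Then
$$
\hat\chi(\mtr A)=\sum_{\mu\in X^*(T)}
\Big(\rk A_\mu\cdot J_{\rho+\mu}+\adeg\mtr A_\mu\cdot\chi_{\rho+\mu}\Big).
$$
If $A_\BC$ is irreducible of highest weight $\lambda$, this equals
$J_{\rho+\lambda}+\Ind(\acha\mtr A)$.
\end{theor}
\beginProof
Decompose $A_\BC$ orthogonally into irreducible representations, with highest weights
$\nu_i-\rho$. By (\ref{alt}) we have to show that
$\hat\chi(\mtr A)=\sum_iJ_{\nu_i}+\Ind(\acha\mtr A)$. By Lemmas \ref{var} and \ref{mult}
both sides vary in the same way with $x$, so we may assume that $x$ is K\"ahler. By density
it suffices to evaluate at regular elements $t$ of finite order.

Then $X_g={\rm Spec}\,\BZ$ for each $g\in\cC(t)$. On $X_g$ the bundle $\mtr{TX}$ is the
orthogonal sum of the lines $\BZ X_\al$, of arithmetic degree $-\frac12\log x_\al$. So the
term of $g$ in Theorem \ref{KR} is
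$$
\Td_g(0)\Big(2\,\acha\mtr A(g)+\cha A(g)\sum_{\al\in\Psi}\frac{\log x_\al}{e^\al(g)-1}\Big).
$$
By (\ref{Lef}), (\ref{Lef2}) and (\ref{bern}) these terms add up to
$$
2\,\Ind(\acha\mtr A)(t)+\sum_i\sum_{\al\in\Psi}\bz\chi_{\nu_i-k\al}(t)\log x_\al .
$$
The $\bzo$-term in (\ref{R}) vanishes for regular $t$. Hence by Theorem \ref{regular} the
other two terms in Theorem \ref{KR} add up to
$\sum_i\big(2J_{\nu_i}(t)-\sum_\al\bz\chi_{\nu_i-k\al}(t)\log x_\al\big)$. The sum of the two
expressions is the assertion.
\endProof

{\bf Remark.} For $\rk A=1$ this says that \cite[Th.~7.1]{KK} holds for all $G$, $P$ and
$\lambda$, with
$$
C=-\frac12\sum_{\al\in\Psi^+}\log\al^\vee(X_0).
$$
The passage from there to the Jantzen sum formula in \cite[Cor.~7.2, 7.3]{KK} does not
depend on the type of $G$. So the Arakelov-theoretic proof of that formula now includes
$G_2$, $F_4$ and $E_8$.

\section{Arithmetic characteristic numbers}

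For singular $t$ the last term in Theorem \ref{KR} consists of arithmetic intersection
numbers on the flag varieties $X_g$. In this section we compute such numbers for bundles of
Levi type. For a $W_K$-invariant power series $F$ set
\begin{equation}\label{H}
\cH(F):=\sum_{\al\in\Psi}\int_{G/B}D_\al(\eta F).
\end{equation}
This number depends only on $F^{[n+1]}$.

\begin{theor}\label{chern}
For a Hermitian $P$-lattice $\mtr A$ of Levi type,
$$
\adeg\widehat\ch(\mtr E_A)=\frac12\cH(\cha A)+\int_M\acha\mtr A .
$$
\end{theor}
\beginProof
Consider the Grothendieck ring of Hermitian $P$-lattices of Levi type with respect to
orthogonal sums. Define $\psi^m\mtr A$ in this ring as the $m$-th Newton polynomial in the
exterior powers $\Lambda^j\mtr A$. The function
$$
r(\mtr A,x):=2\hat\chi(\mtr A)(1)-T_1(M,\mtr E_A)
$$
is additive. We shall compute $r(\psi^m\mtr A,x)$ for $m\to\infty$ in two ways.

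{\it 1. A K\"ahler metric.} The arithmetic Chern character is a homomorphism of
$\lambda$-rings \cite[II, Th.~7.3.4]{GS1}, so $\psi^m$ multiplies its part of degree $j$ by
$m^j$. For a K\"ahler metric $x$, Theorem \ref{KR} with $t=1$ therefore gives
\begin{equation}\label{r1}
r(\psi^m\mtr A,x)=2m^{n+1}\adeg\widehat\ch(\mtr E_A)+O(m^n).
\end{equation}

{\it 2. The normal metric.} Choose a basis of $A$ consisting of vectors of weights $\mu_i$.
Orthogonalize it within each weight space by a unipotent matrix, and let $e^{-\delta_i}$ be
the resulting lengths. This change of basis does not affect the covolume of any weight space
of a tensor product of exterior powers. Hence, with $\epsilon^2=0$, the map
$\cha+\epsilon\,\acha$ is multiplicative and sends $\Lambda^j\mtr A$ to the $j$-th elementary
symmetric function of the $e^{\mu_i+\epsilon\delta_i}$. It follows that
\begin{equation}\label{adams}
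(\cha+\epsilon\,\acha)(\psi^m\mtr A)=\sum_ie^{m(\mu_i+\epsilon\delta_i)} .
\end{equation}
By Proposition \ref{normal}, Theorem \ref{char} and (\ref{alt}),
$$
r(\psi^m\mtr A,x^0)=\sum_i(\phi_1+\phi_2)(\rho+m\mu_i)+2m\sum_i\delta_i\,d(\rho+m\mu_i),
$$
where
$$
\phi_1(\nu)=\sum_{\al\in\Psi}\int_{G/B}D_\al e^\nu,\qquad
\phi_2(\nu)=\sum_{\al\in\Psi}\big(\bz d(\nu-k\al)\log x^0_\al-2\bzs d(\nu+k\al)^\odd\big).
$$
These are alternating polynomials, of degree at most $\#\Sigma^++1$ and $\#\Sigma^+$
respectively.

Let $\phi$ be any alternating polynomial of degree at most $\#\Sigma_K^++j$. Let $\ell$ be
the linear form on power series with $\ell(e^\nu)=\phi(\nu)$ which vanishes in degrees above
$\deg\phi$. It satisfies $\ell(wF)=(-1)^{l(w)}\ell(F)$ for $w\in W_K$. So for a
$W_K$-invariant $\varphi=\sum c_\mu e^\mu$,
$$
\sum_\mu c_\mu\phi(\rho+m\mu)
=\ell\Big(\frac1{\#W_K}\sum_{w\in W_K}(-1)^{l(w)}e^{w\rho}\cdot\sum_im^i\varphi^{[i]}\Big)
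=m^j\ell(\eta\varphi^{[j]})+O(m^{j-1}),
$$
because the first factor has lowest term $\eta$ by Weyl's denominator formula. We apply this
to $\phi_1$ with $j=n+1$, and to $\phi_2$ and $d$ with $j=n$. Using (\ref{int}) we get
\begin{equation}\label{r2}
r(\psi^m\mtr A,x^0)=m^{n+1}\Big(\cH(\cha A)+2\int_M\acha\mtr A\Big)+O(m^n).
\end{equation}

{\it 3. Comparison.} Join $x^0$ to $x$ as in the proof of Theorem \ref{regular}. By Lemma
\ref{var},
$$
r(\mtr A,x^0)-r(\mtr A,x)=\int_0^1a_0(1)\,du .
$$
Here $a_0(1)$ is the integral over $M$ of the supertrace of $Q$ times the coefficient of
$\tau^0$ in the heat kernel on the diagonal.

For any Hermitian metric, $\bar\partial+\bar\partial^*$ is the corresponding operator for the
trivial bundle, twisted by the Chern connection of $E_A$. Hence
$2\square=\nabla^*\nabla+U$ with the following data. The connection $\nabla$ is the tensor
product of that Chern connection with a connection independent of $A$. The potential $U$ is
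the sum of a term independent of $A$ and a term linear in the curvature of $E_A$. The heat
coefficient in question is a universal noncommutative polynomial in the Riemann curvature,
the curvature of $\nabla$, the potential $U$ and their covariant derivatives. It is
homogeneous of weight $2n$, and each variable has weight at least $2$ \cite[\S4.1]{Gi}. So
each monomial contains at most $n$ factors coming from the curvature of $E_A$.

As $A$ is of Levi type, the Chern connection of $E_A$ is induced by the canonical connection
of the principal $K$-bundle $G_c\to M$. Its curvature and all covariant derivatives of the
curvature therefore act on $A_\BC$ through $\mathfrak k$. We conclude that
$$
r(\mtr A,x^0)-r(\mtr A,x)=\tr(z\,|\,A_\BC),
$$
where $z$ is an element of order at most $n$ in the enveloping algebra of
${\mathfrak k}_\BC$ which does not depend on $A$. By the Poincar\'e-Birkhoff-Witt theorem,
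$z$ is a linear combination of powers $Y^j$ with $Y\in{\mathfrak k}$ and $j\leq n$. Since
$\tr(Y^j|\psi^mA_\BC)=m^j\,\tr(Y^j|A_\BC)$, the left hand sides of (\ref{r1}) and
(\ref{r2}) differ by $O(m^n)$. Comparing the coefficients of $m^{n+1}$ proves the theorem.
\endProof

\begin{cor}\label{numbers}
Let $\mtr A_1,\dots,\mtr A_r$ be Hermitian $P$-lattices of Levi type. Let $(\mu_i,\delta_i)$
run through the pairs attached to all of them in the proof above. Let $F$ be a power series
in variables $y_i$ which is symmetric in the variables of each $A_j$, and let $\widehat F$ be
the associated arithmetic characteristic class. Then
$$
2\,\adeg\widehat F(\mtr E_{A_1},\dots,\mtr E_{A_r})
=\cH\big(F(\mu_1,\mu_2,\dots)\big)
+2\int_M\sum_i\delta_i\frac{\partial F}{\partial y_i}(\mu_1,\mu_2,\dots).
$$
\end{cor}
\beginProof
Both sides are linear in $F$ and depend only on $F^{[n+1]}$. Modulo terms of degree above
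$n+1$, each power sum in the variables of $A_j$ is a linear combination of the series
$\sum e^{my_i}$, $m\geq1$, taken over the same variables. So we may assume that $F$ is a
product of such series. Then $\widehat F$ is the arithmetic Chern character of a product of
elements $\psi^m\mtr A_j$. By (\ref{adams}), $\cha+\epsilon\,\acha$ maps this product to
$F(\mu_1+\epsilon\delta_1,\mu_2+\epsilon\delta_2,\dots)$. Now apply Theorem \ref{chern}.
\endProof

\section{The torsion for arbitrary elements}

Corollary \ref{numbers} does not apply directly to $TX$, because $\fm$ is in general not of
Levi type. We measure the difference by the deformation of Bott and Chern \cite{BC}, whose
use on flag varieties goes back to \cite{M} and \cite{T1}.

Choose $Y_0\in X_*(T)\otimes\BR$ such that a simple root takes the value $1$ on $Y_0$ if it
lies in $\Psi$, and the value $0$ otherwise. The eigenvalues of $Y_0$ define an increasing
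$P$-stable filtration on any $P$-module $A$. The associated graded module $\gr A$ is $A$
itself, with the same action of the Levi subgroup and trivial action of the unipotent radical.

Let $h$ be a $K$-invariant metric on $A_\BC$, and set $h_v=h(v^{-Y_0}\cdot,\cdot)$ for
$0<v\leq1$. Define a linear map $\Lambda_v:{\mathfrak g}_\BC\to{\rm End}\,A_\BC$ to be the
given action on ${\mathfrak p}_\BC$, and
$$
\Lambda_vX_\gamma=v^{\gamma(Y_0)}(X_{-\gamma}|A_\BC)^*\qquad(\gamma\in\Psi),
$$
where the adjoint is taken for $h$. Composed with the Maurer-Cartan form of $G_c$, the map
$\Lambda_v$ defines a connection on $E_A$. It is unitary for $h_v$ and has $(0,1)$-part
$\bar\partial$, so it is the Chern connection. Its curvature at $o$, multiplied by $i/2\pi$, is
\begin{equation}\label{curv}
\Omega^A_v=\sum_{\beta,\gamma\in\Psi}
\big(\Lambda_v[X_\beta,X_{-\gamma}]-[\Lambda_vX_\beta,\Lambda_vX_{-\gamma}]\big)\,
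\eps_{\beta\gamma},\qquad
\eps_{\beta\gamma}:=\frac i{2\pi}\theta^\beta\wedge\bar\theta^\gamma .
\end{equation}
This is a polynomial in $v$. The matrix $\Omega^A_0$ is block triangular, and its diagonal
part is $\Omega^{\gr A}$, which does not depend on $v$.

Restricting to $M_g$ means keeping the terms with $\beta,\gamma\in\Psi_g$. Integrating an
invariant form over $M_g$ means extracting its top coefficient, with the normalization
$$
\int_{M_g}\prod_{\gamma\in\Psi_g}\eps_{\gamma\gamma}
=\prod_{\gamma\in\Psi_g}\langle\gamma^\vee,\rho_g\rangle^{-1}.
$$
Here $\rho_g$ is half the sum of the roots in $\Sigma_g\cap\Sigma^+$; the value follows from
the leading term of Weyl's dimension formula. For a matrix $\Omega$ acting on $\fm_\BC$ and
commuting with $g$, let $\Td_g(\Omega)$ be the power series
$\det(\Omega|\fm_\BC^g)/\det(1-g^{-1}e^{-\Omega})$. Define
\begin{equation}\label{B}
\Phi_g(v):=\int_{M_g}\frac\partial{\partial s}\Big|_{s=0}\Td_g(\Omega^\fm_v+sY_0)\;
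\tr(ge^{\Omega^V}),\qquad
\cB_g:=\int_0^1\big(\Phi_g(v)-\Phi_g(0)\big)\frac{dv}v .
\end{equation}
Then $\Phi_g$ is a polynomial in $v$ and in the quotients $x_\al/x_\beta$, obtained by a finite
computation in an exterior algebra. Finally, let $\cH_g$ be the functional (\ref{H}) for the
flag variety $X_g$ of $G_g$.

\begin{theor}\label{main}
Let $M=G_c/K$ be any generalized flag manifold, with any invariant K\"ahler metric $x$. Let
$\mtr E$ be the irreducible equivariant Hermitian bundle of highest weight $\nu-\rho$. Then
for every $t\in T_c$
$$
T_t(M,\mtr E)=S_t(\nu,x)+\sum_{\al\in\Psi}\bzo\chi^\odd_{\nu+k\al}(t)
-\sum_{g\in\cC(t)}\big(\cH_g(F_g)+\cB_g\big).
$$
\end{theor}
\beginProof
Assume first that $t$ has finite order. Choose a Hermitian $P$-lattice $\mtr A$ with
$A_\BC=V$, and fix $g\in\cC(t)$. Let $h$ be the metric $x$ on $\fm_\BC$, and consider on $X_g$
the number
$$
b(v):=2\,\adeg\Big(\big(\widehat\Td_g(E_\fm,h_v)-\widehat\Td_g(E_{\gr\fm},h_v)\big)\,
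\widehat\ch_g(\mtr E_A)\Big).
$$
When the metric of a bundle varies, the derivative of an arithmetic characteristic class
$\widehat F$ is the class of the form
$\frac\partial{\partial s}|_{s=0}F(\Omega_v-sh_v^{-1}\dot h_v)$ (\cite[I]{BGS},
\cite[I]{GS1}). The arithmetic degree of a top form is half its integral. As
$h_v^{-1}\dot h_v=-Y_0/v$, we find
$$
v\,b'(v)=\Phi_g(v)-\Phi_g(0).
$$
The filtration of $\fm$ is defined over $\BZ$, so $b(v)$ is the integral of the Bott-Chern
class of this filtration against $\ch_g(\mtr E)$. The isometry $v^{-Y_0/2}$ identifies
$(\fm_\BC,h_v)$ with the space $(\fm_\BC,h)$ on which each $X_{-\gamma}$, $\gamma\in\Psi$,
acts with an additional factor $v^{\gamma(Y_0)/2}$. For $v\to0$ these filtered Hermitian
holomorphic bundles converge smoothly to the orthogonally split one. The Bott-Chern forms
constructed in \cite[I, \S1.2]{GS1} depend continuously on these data, and their class
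vanishes in the split case. Thus $b(v)\to0$, and $b(1)=\cB_g$.

The eigenspaces of $\mu_N$ in $\gr\fm$ and in $A$ are Hermitian lattices of Levi type for
$G_g\cap P$. We apply Corollary \ref{numbers} on $X_g$ to them and to the series defining
$\Td_g\,\ch_g$. Substituting the weights in this series gives $F_g$. For the variable
belonging to $X_\al$ we have $\delta=-\frac12\log x_\al$. By (\ref{bern}), the logarithmic
derivative with respect to this variable is $-\bz(e^{-k\al}(ge^Y))$. Hence the term of $g$ in
Theorem \ref{KR} equals
$$
\cB_g+\cH_g(F_g)+2\int_{M_g}\Td_g(Y)\,\acha\mtr A(ge^Y)
+\int_{M_g}F_g(Y)\sum_{\al\in\Psi}\bz(e^{-k\al}(ge^Y))\log x_\al .
$$
By (\ref{Lef}) and (\ref{Lef2}), the sum over $g$ is
$$
\sum_{g\in\cC(t)}\big(\cH_g(F_g)+\cB_g\big)+2\,\Ind(\acha\mtr A)(t)
+\sum_{\al\in\Psi}\bz\chi_{\nu-k\al}(t)\log x_\al .
$$
We insert this, equation (\ref{R}) and Theorem \ref{char} into Theorem \ref{KR}. The terms
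$\Ind(\acha\mtr A)$ cancel, and solving for $T_t$ gives the assertion.

Now let $t$ be arbitrary. The set $\{t'\in T_c\,|\,\Sigma_{t'}=\Sigma_t\}$ is open in a closed
subgroup of $T_c$, so its elements of finite order are dense in it. On this set the fixed
point manifold is constant by Lemma \ref{fix}. Hence the expansion of the equivariant heat
trace is locally uniform in $t'$, and $T_{t'}$ is continuous there (\cite[Th.~6.11]{BGV};
compare the proof of \cite[Lemma 2.3]{KR2}). The right hand side is continuous there too. This
follows from (\ref{Lef2}), since $\bz(k^lz^k)$ and $\bzs(k^lz^k)$ are continuous in $z\neq1$.
\endProof

{\bf Remark.} For $t=1$ there is one component, and $\cH(F_1)$ is rational. So the ordinary
torsion is a rational linear combination of the numbers $\zeta'(-l)$ with $l$ odd, logarithms
of primes, the $\log x_\al$, and monomials in the $x_\al/x_\beta$.

{\bf Example.} Take $X=SL_3/B$ and $t=1$. Let $X_1,X_2,X_3$ be the elementary matrices
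$E_{12},E_{23},E_{13}$, with roots $\al_1,\al_2,\al_3$. Then $n_3=n_1+n_2$, $x_3=x_1+x_2$ and
$d(\nu)=n_1n_2n_3/2$. Set $p=x_1/x_3$ and $q=x_2/x_3$. The odd part of $\sum d(\nu+k\al_i)$ is
$(n_3^2+2n_1n_2)k-k^3$, so the $\bzo$-term equals
$$
-\frac{n_3^2+2n_1n_2}{12}-\frac{11}{720}.
$$
With $\sigma=\sum\al_i^2$ we have
$F_1^{[4]}=\frac{\nu^4}{24}-\frac{\nu^2\sigma}{48}+\frac{\sigma^2}{960}$. Formula (\ref{H})
and polarization give
$$
\cH(\nu^4)=n_1n_2(10n_1^2+21n_1n_2+10n_2^2),\qquad
\cH(\nu^2\sigma)=6(n_3^2+n_1n_2),\qquad\cH(\sigma^2)=18 .
$$
Write $\eps_i=\eps_{ii}$, so that $\int\eps_1\eps_2\eps_3=\frac12$. In the $h_v$-orthonormal
basis, $\Omega=\Omega_v^\fm$ has the diagonal entries
$$
2\eps_1+(vp-1)\eps_2+\eps_3,\qquad(vq-1)\eps_1+2\eps_2+\eps_3,\qquad
(1-vq)\eps_1+(1-vp)\eps_2+2\eps_3 .
$$
For $i\neq j$ the entry $\Omega_{ij}$ is $\eps_{ij}$ times $-v\sqrt{pq}$, $\sqrt{vp}$ or
$\sqrt{vq}$, according as $\{i,j\}$ is $\{1,2\}$, $\{1,3\}$ or $\{2,3\}$. As $Y_0$ acts by
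${\rm diag}(1,1,2)$, we get up to terms independent of $v$
\begin{align*}
\Phi_1(v)&\equiv\int_Me^{\sum n_i\eps_i}\Big(-\frac{\Omega_{33}}{12}
+\frac{(\Omega^3)_{33}}{720}+\frac{\Omega_{33}\tr\Omega^2}{288}\Big)\\
&\equiv\frac{v\,n_3(pn_1+qn_2)}{24}+\frac{(1+8pq)v^2-13v}{1440}+\frac{v^2-3v}{288}.
\end{align*}
Thus $\cB_1=\frac{n_3(pn_1+qn_2)}{24}+\frac{pq}{360}-\frac5{288}$, and
$$
T_1(M,\mtr E)=S_1(\nu,x)-\frac{n_1n_2(10n_1^2+21n_1n_2+10n_2^2)}{24}
+\frac{qn_1^2+pn_2^2}{24}-\frac{pq}{360}-\frac1{60}.
$$
The first two terms are what the formula for symmetric spaces would predict. As a check, let
$p\to0$, which shrinks the fibres of a ${\bf P}^1$-bundle $M\to{\bf P}^2$. The last three terms
tend to $\frac{n_1^2}{24}-\frac1{60}$. These are exactly the rational terms of degree less than
four in $\nu$ that one finds by integrating the torsion form of \cite[Th.~1.1]{K2} against the
Todd class of ${\bf P}^2$.

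\medskip
It remains to treat bundles which are not completely reducible. Let $A$ be any complex
$P$-module with a $K$-invariant metric $h$. Let $\tau_\kappa(A)=\sum_q(-1)^qq\log\det'\square_q$
be the torsion of the finite-dimensional complex $C_\kappa^\bullet(A)$, where $\det'$ is the
product of the nonzero eigenvalues. Set
$$
\Theta(A):=\sum_\kappa\big(\tau_\kappa(A)-\tau_\kappa(\gr A)\big)\chi_\kappa ,
$$
summed over the finitely many $\kappa$ for which $U_\kappa$ occurs in
$H^\bullet(M,E_{\gr A})$.

\begin{prop}\label{allbundles}
For a K\"ahler metric $x$ and every $t\in T_c$,
$$
T_t(M,\mtr E_A)=T_t(M,\mtr E_{\gr A})+\Theta(A)(t)
-\sum_{g\in\cC(t)}\int_0^1\!\!\int_{M_g}\Td_g(\Omega^\fm_1)\,
\tr\big(gY_0(e^{\Omega^A_v}-e^{\Omega^A_0})\big)\frac{dv}v .
$$
For such $x$, the first formula of Theorem \ref{char} holds for every Hermitian $P$-lattice
once $\frac12\Theta(A_\BC)$ is added to its right hand side.
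\end{prop}
\beginProof
Let $T'(v)$ be the torsion of $(E_A,h_v)$ with the isotypic parts occurring in $\Theta(A)$
left out. As in the proof of Theorem \ref{main}, we may keep the metric fixed and rescale the
holomorphic structure instead. This gives a family of Laplacians which is smooth in
$\sqrt v\in[0,1]$ and belongs to $\gr A$ at $v=0$. They are invertible on the remaining
isotypic parts, since every constituent of $H^\bullet(M,E_A)$ occurs in
$H^\bullet(M,E_{\gr A})$. So $T'$ is continuous on $[0,1]$.

Apply Lemma \ref{var} with $Q=-Y_0/v$ to the whole complex and to the omitted part. The
harmonic terms cancel, and the supertrace of $tY_0$ on the omitted part does not depend on $v$.
The local equivariant index theorem (\cite[\S6.4]{BGV}, \cite[Th.~2.5]{Bi}) evaluates
$a_0(t)$, and we get
$$
v\frac{dT'}{dv}={\rm const}-\sum_{g\in\cC(t)}\int_{M_g}\Td_g(\Omega_1^\fm)\,
\tr(gY_0e^{\Omega_v^A}).
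$$
This polynomial in $v$ vanishes at $0$, because $T'$ is bounded. Integration gives the first
claim. For regular $t$ the double integral vanishes, and the last two terms of Theorem
\ref{KR} are the same for $A$ and $\gr A$. This gives the second claim.
\endProof

\section{The denominators of heights}\label{heights}

In this section $G$ is semisimple, and $c$ is the largest Coxeter number of its simple
factors. For $\lambda\in X^*(P)$ let $\mtr{\cal L}_\lambda$ be the line bundle induced by the
$P$-lattice of rank one and weight $\lambda$ whose generator has length $1$. For ample
$\lambda$ the height is
$h(G/P,\mtr{\cal L}_\lambda)=\adeg\hat c_1(\mtr{\cal L}_\lambda)^{n+1}$. The conjecture of
\cite[\S8]{KK} is the case of the following theorem in which all $\lambda_i$ are equal and
ample.

\begin{theor}\label{denom}
For any $\lambda_0,\dots,\lambda_n\in X^*(P)$ there are integers $k_l$ such that
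$$
\adeg\big(\hat c_1(\mtr{\cal L}_{\lambda_0})\cdots\hat c_1(\mtr{\cal L}_{\lambda_n})\big)
=\sum_{l=1}^{c-1}\frac{k_l}{2l}.
$$
\end{theor}

The proof rests on a congruence for the dimension polynomial $d$, which takes integer values
on the weight lattice. Set $(\Delta_\mu d)(\kappa)=d(\kappa+\mu)-d(\kappa)$. Part a) of the
next lemma is the estimate used in \cite{KK}. For part b) we use the familiar device of
evaluating the quantum dimension at a root of unity.

\begin{lemma}\label{cong}
Let $\al$ be a positive root.\\
a) $\Delta_\al^{l-1}d=0$ for $l>2c-2$.\\
b) If $q\geq c$ is a power of a prime $p$, then all values of $\Delta_\al^{q-1}d$ on the weight
lattice are divisible by $p$.
\end{lemma}
\beginProof
a) Let $c'\leq c$ be the Coxeter number of the irreducible component containing $\al$. On the
span of this component, $y\mapsto\sum_{\beta\in\Sigma^+}\langle\beta^\vee,y\rangle\beta$ is a
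scalar by Schur's lemma, and its trace shows that the scalar is $c'$. Hence
$\sum_{\beta\in\Sigma^+}\langle\beta^\vee,\al\rangle\langle\al^\vee,\beta\rangle=2c'$. The
summands are nonnegative integers, and $\beta=\al$ contributes $4$. So at most $2c-3$ positive
roots are not orthogonal to $\al$, and $d(\kappa+k\al)$ has degree at most $2c-3$ in $k$.

b) For a weight $\kappa$ consider
$$
d_z(\kappa)=\prod_{\beta\in\Sigma^+}
\frac{1-z^{\langle\beta^\vee,\kappa\rangle}}{1-z^{\langle\beta^\vee,\rho\rangle}} .
$$
Up to a power of $z^{1/2}$ this is the value of $\chi_\kappa$ at $z^{\rho^\vee}$, where
$\rho^\vee$ is half the sum of the positive coroots. Thus $d_z(\kappa)\in\BZ[z,z^{-1}]$ and
$d_1(\kappa)=d(\kappa)$. Let $\zeta$ be a primitive $q$-th root of unity. Since
$1\leq\langle\beta^\vee,\rho\rangle\leq c-1<q$, the denominator does not vanish at $\zeta$.
Hence $d_\zeta(\kappa)$ depends only on $\kappa$ modulo $q$, and it is zero if $q$ divides some
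$\langle\beta^\vee,\kappa\rangle$. The homomorphism $\BZ[\zeta]\to{\bf F}_p$,
$\zeta\mapsto1$, shows that $d(\kappa)\bmod p$ has the same two properties.

So $f(k)=d(\kappa+k\al)\bmod p$ is a function on $\BZ/q$. It changes sign under the involution
$k\mapsto-k-\langle\al^\vee,\kappa\rangle$. At a fixed point of this involution $q$ divides
$\langle\al^\vee,\kappa+k\al\rangle$, so $f$ vanishes there, also when $p=2$. It follows that
$\sum_{k=0}^{q-1}f(k)=0$. This is the claim, because
$(z-1)^{q-1}\equiv1+z+\dots+z^{q-1}\pmod p$.
\endProof

{\bf Proof of Theorem \ref{denom}: }
In the notation (\ref{D}), the height formula \cite[Th.~8.1]{KK}, which holds in all types,
reads
$$
2h(G/P,\mtr{\cal L}_\lambda)=\int_M\sum_{\al\in\Psi}D_\al(\lambda^{n+1}).
$$
Both sides are polynomials in $\lambda$, and the ample weights are Zariski dense in
$X^*(P)\otimes\BC$. By polarization, twice our intersection number is
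$$
\sum_{l=1}^{n+1}\frac{(-1)^{l-1}}l\sum_{\substack{I\subseteq\{0,\dots,n\}\\ \#I=l}}\;
\int_M\sum_{\al\in\Psi}\al^{l-1}\prod_{i\in I}\langle\al^\vee,\lambda_i\rangle
\prod_{i\notin I}\lambda_i .
$$
The integers $\langle\al^\vee,\lambda_i\rangle$ are constant on each $W_K$-orbit
$O\subseteq\Psi$. So this is an integral linear combination of numbers $b/l$, where
$$
b=\int_M\sum_{\al\in O}\al^{l-1}\prod_{i\notin I}\lambda_i .
$$
The integrand has degree $n$, and it agrees up to terms of higher degree with the
$W_K$-invariant element
$\sum_{\al\in O}(e^\al-1)^{l-1}\prod_{i\notin I}(e^{\lambda_i}-1)$. Hence (\ref{Lef}) with
$t=1$ gives
$$
b=\sum_{\al\in O}\Big(\prod_{i\notin I}\Delta_{\lambda_i}\cdot\Delta_\al^{l-1}d\Big)(\rho)
\in\BZ .
$$
By Lemma \ref{cong} a) we may assume that $l\leq2c-2$. Suppose that a power $q\geq c$ of a
prime $p$ divides $l$. Then $l=q$, and $p$ divides $b$ by Lemma \ref{cong} b). So the
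denominator of $b/l$ divides $q/p$, which is at most $c-1$. In all cases, therefore, every
prime power dividing the denominator of $b/l$ is less than $c$. By partial fractions,
$b/l\in\sum_{j=1}^{c-1}\frac1j\BZ$.
\endProof

{\bf Remark.} One cannot replace $c-1$ by $c-2$. For ${\bf P}^n$ we have $c=n+1$ and
$2h({\bf P}^n,\mtr{{\cal O}(1)})=(n+1)\sum_{k=1}^n\frac1k-n$. If $n$ is a prime power, it
divides the denominator of this number.

\end{document}
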